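\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{intthm}{Theorem}

\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\fH{\mathfrak H}
\def\dd{\mathrm d}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lyn}{Lyn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Ev}{Ev}


\begin{document}
\title[Iterated integrals of quasimodular forms]{A short proof of the structure theorem for iterated integrals of quasimodular forms}
\author{Claude}
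\date{Autonomous unpublished manuscript}

\begin{abstract}
Matthes proved that the iterated integrals of quasimodular forms for $\SL_2(\bZ)$ generate a shuffle algebra over $QM_{\ast}=\bC[E_2,E_4,E_6]$. We deduce this theorem directly from Ramanujan's differential equations. The main step is to take a minimal linear relation with coprime coefficients and to reduce the differential equations of these coefficients modulo the discriminant $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $QM_{\ast}=\bC[E_2,E_4,E_6]$ of quasimodular forms for $\SL_2(\bZ)$ is stable under differentiation, but not under integration. Adjoining primitives repeatedly, one arrives at the $QM_{\ast}$-module $\cI^{QM}$ spanned by the regularized iterated integrals
\[
I(f_1,\ldots,f_n;\tau)=(2\pi i)^n\idotsint\limits_{\tau\leq\tau_1\leq\ldots\leq\tau_n\leq i\infty}f_1(\tau_1)\cdots f_n(\tau_n)\,\dd\tau_1\cdots\dd\tau_n,
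\]
where $n\geq 0$ and $f_1,\ldots,f_n\in QM_{\ast}$. For modular integrands, these functions go back to Manin \cite{Man} and Brown \cite{Brown:MMV}.

The structure of $\cI^{QM}$ was determined by Matthes (\cite{Matthes}, Theorem 4.3). Write $M_{\ast}=\bC[E_4,E_6]$ for the algebra of modular forms, put $V=\bC\cdot E_2\oplus M_{\ast}$, and equip $\bC\langle V\rangle=\bigoplus_{n\geq 0}V^{\otimes n}$ with the shuffle product. The purpose of this paper is to give a simpler proof of his result.

\begin{intthm}[Matthes; Theorem \ref{thm:main} below]
The assignment $a\otimes[f_1|\ldots|f_n]\mapsto a\cdot I(f_1,\ldots,f_n;\tau)$ defines an isomorphism of $QM_{\ast}$-algebras
\[
\varphi^{QM}:QM_{\ast}\otimes_{\bC}\bC\langle V\rangle\longrightarrow\cI^{QM}.
\]
\end{intthm}

The difficulty lies in the injectivity. In \cite{Matthes}, a criterion of Deneufch\^atel, Duchamp, Minh and Solomon \cite{DDMS} reduces it to the statement that a \emph{rational} function of $E_2,E_4,E_6$ with derivative in $V$ is constant. The denominator of such a function is shown to be a power of $\Delta$, with the help of Fourier expansions. The poles are then excluded by an induction on the coefficients in the transformation law of a weakly quasimodular form (see \cite{Matthes}, Lemmas 2.5, 3.2, 3.3 and Proposition 3.4). The later extension to meromorphic forms \cite{Matthes:mero}, which we do not treat here, also combines the criterion with a study of primitives in a function field. The criterion has a version over rings \cite{DGMS}, but its hypothesis is the same statement about rational functions, with denominators cleared. For modular integrands, and coefficients in $M_{\ast}[\tau]$, a closely related independence result is due to Brown \cite{Brown:Equiv}.

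Our proof needs no statement about rational functions. We differentiate a minimal relation, as in the proof of the criterion in \cite{DDMS}. However, instead of dividing by the leading coefficient, we keep the coefficients polynomial and make them coprime. Differentiation then multiplies the relation by a quasimodular form $\lambda$. Some coefficient is non-zero modulo $\Delta$, and a comparison of degrees in $QM_{\ast}/(\Delta)$ gives $\lambda=0$, from which a contradiction follows at once. In this way, the four results of \cite{Matthes} listed above are replaced by the single elementary Lemma \ref{lem:key}, and no independence criterion has to be quoted. Possible denominators are never classified, and weakly quasimodular forms, transformation laws and orders of vanishing do not appear. All we need to know about $E_2,E_4,E_6$ is that they are algebraically independent and satisfy Ramanujan's equations.

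Two ingredients of Lemma \ref{lem:key} are borrowed. The comparison of weights with which it begins occurs in \cite{Matthes}, Lemma 3.2, and is familiar from the study of differentially stable ideals by Nesterenko \cite{Nes} and Pellarin \cite{Pel}. The parametrization of $\Delta=0$ is a homogeneous form of the evaluation map of Chen, M\"oller and Zagier (\cite{CMZ}, Section 9). Our contribution is the observation that this map, applied to a relation with coprime coefficients, settles the independence.

Section \ref{sec:2} fixes notation and reproves the few standard facts that we need. Linear independence is established in Section \ref{sec:3}. In Section \ref{sec:4} we deduce the theorem, together with its modular analog and the description by Lyndon words.

\section{Preliminaries}\label{sec:2}

All functions are holomorphic on the upper half-plane $\fH$. We set $q=e^{2\pi i\tau}$ and $D=\frac{1}{2\pi i}\frac{d}{d\tau}$, and primitives are taken with respect to $D$. Since $\fH$ is connected, its holomorphic functions form an integral domain, on which $D$ has kernel $\bC$.

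\subsection{Recap of quasimodular forms}

The normalized Eisenstein series $E_2,E_4,E_6$ are algebraically independent over $\bC$ \cite{Mahler}. Thus $QM_{\ast}$ is a polynomial ring, and in particular a unique factorization domain. It is graded by the weight, $E_k$ having weight $k$. Ramanujan's equations (\cite{123}, Proposition 15) read
\begin{equation}\label{eqn:Ram}
D(E_2)=\frac{E_2^2-E_4}{12},\qquad D(E_4)=\frac{E_2E_4-E_6}{3},\qquad D(E_6)=\frac{E_2E_6-E_4^2}{2}.
\end{equation}
They show that $D$ preserves $QM_{\ast}$ and raises the weight by two. We put $\Delta=(E_4^3-E_6^2)/1728$.

The next proposition is classical (cf.\ \cite{123}, Proposition 20).

\begin{prop}\label{prop:dec}
We have $QM_{\ast}=V\oplus D(QM_{\ast})$.
\end{prop}

\begin{proof}
By \eqref{eqn:Ram}, a monomial $\mu=E_2^pE_4^jE_6^l$ satisfies
\begin{equation}\label{eqn:mon}
D(\mu)=\frac{p+4j+6l}{12}\,E_2\,\mu+(\text{terms of degree $\leq p$ in $E_2$}),
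\end{equation}
and the numerical factor is non-zero if $\mu\neq 1$. The space $V$ is spanned by those monomials which are not of the form $E_2\mu$ with $\mu\neq 1$. Hence, by induction on the degree in $E_2$, every monomial lies in $V+D(QM_{\ast})$.

If $h\in QM_{\ast}$ is non-constant, choose a monomial $\mu\neq 1$ of $h$ whose degree in $E_2$ is maximal. By \eqref{eqn:mon}, the monomial $E_2\mu$ occurs in $D(h)$, so that $D(h)\notin V$. The sum is therefore direct.
\end{proof}

\subsection{Regularized iterated integrals}

Let $W\supset QM_{\ast}$ be the algebra of power series in $q$ which converge for $|q|<1$, and put $\log q=2\pi i\tau$. Taking the coefficient of $q^0(\log q)^0$ defines an algebra homomorphism $\ct:W[\log q]\to\bC$. Termwise integration shows that each element of $W[\log q]$ has exactly one primitive in the kernel of $\ct$.

We write $w=[f_1|\ldots|f_n]$ for a word of length $n$ with letters $f_i\in QM_{\ast}$, and $\emptyset$ for the empty word. The word obtained by placing a letter $f$ in front of $w$ is denoted by $f|w$.

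\begin{dfn}
The iterated integrals $I(w)=I(f_1,\ldots,f_n;\tau)\in W[\log q]$ are determined recursively by
\begin{equation}\label{eqn:diff}
I(\emptyset)=1,\qquad D(I(f|w))=-f\cdot I(w),\qquad \ct(I(f|w))=0.
\end{equation}
\end{dfn}

These are the regularized integrals of \cite{Brown:MMV}, Section 4, and \cite{Matthes}, Definition 2.6, because the latter obey the same differential equation and have no constant term (cf.\ \cite{Matthes:mero}, Section 4.1, where the opposite sign is used).

By uniqueness, $I(w)$ is multilinear in the letters of $w$, so $I$ extends linearly to tensors. The shuffle product is the bilinear product with unit $\emptyset$ which satisfies
\[
(f|u)\shuffle(g|v)=f|\bigl(u\shuffle(g|v)\bigr)+g|\bigl((f|u)\shuffle v\bigr).
\]
We have the usual formula
\begin{equation}\label{eqn:shuffle}
I(u)I(v)=I(u\shuffle v).
\end{equation}
Indeed, this is trivial if $u$ or $v$ is empty. Otherwise both sides have constant term zero, and their derivatives agree by \eqref{eqn:diff} and induction on the total length.

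\section{Linear independence over the quasimodular forms}\label{sec:3}

Let $\cB$ be a basis of $V$, and let $\cB^*$ be the set of all words, including $\emptyset$, with letters in $\cB$. This section is devoted to the following statement.

\begin{thm}\label{thm:linind}
The functions $I(w)$, $w\in\cB^*$, are linearly independent over $QM_{\ast}$, and hence over its field of fractions.
\end{thm}

\subsection{An auxiliary lemma}

\begin{lem}\label{lem:key}
Let $a,b,\lambda\in QM_{\ast}$, with $a\neq 0$ and $b$ not divisible by $\Delta$. If
\[
D(a)=\lambda a\qquad\text{and}\qquad D(b)\equiv\lambda b\pmod{\Delta},
\]
then $\lambda=0$.
\end{lem}

\begin{proof}
As $D$ raises the weight by two, comparing the highest and the lowest weights in $D(a)=\lambda a$ shows that $\lambda$ has no component of weight $>2$ or $<2$. Thus $\lambda=cE_2$ with $c\in\bC$.

Consider the algebra homomorphism
\[
\rho:QM_{\ast}\to\bC[x,y],\qquad E_2\mapsto x+12y,\quad E_4\mapsto x^2,\quad E_6\mapsto x^3.
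\]
Its kernel is $(\Delta)$. Indeed, $\rho(\Delta)=0$, and $QM_{\ast}/(\Delta)$ is spanned by the monomials $E_2^pE_4^jE_6^l$ with $l\leq 1$, whose images $(x+12y)^px^{2j+3l}$ are linearly independent. Moreover,
\begin{equation}\label{eqn:rho}
\rho\circ D=\delta\circ\rho,\qquad\text{where}\quad\delta=2xy\frac{\partial}{\partial x}+y^2\frac{\partial}{\partial y}.
\end{equation}
By the Leibniz rule it suffices to check this on $E_2,E_4,E_6$, and by \eqref{eqn:Ram} both sides send these to $2xy+12y^2$, $4x^2y$ and $6x^3y$, respectively.

The polynomial $P=\rho(b)$ is therefore non-zero and satisfies $\delta(P)=c\,(x+12y)P$. Since $\delta$ does not raise the degree in $x$, we must have $c=0$.
\end{proof}

\begin{rmk}
Setting $y=1$ in $\rho$ gives the map $\Ev$ of \cite{CMZ}, Proposition 9.1. Equation \eqref{eqn:rho} corresponds to the formula $\Ev[DF]=(x\frac{d}{dx}+k)\Ev[F]$ given there for $F$ of weight $2k$.
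\end{rmk}

\subsection{Proof of Theorem \ref{thm:linind}}

Enumerate the countable set $\cB$, and order $\cB^*$ first by length and then lexicographically. This is a well-ordering. Suppose that there is a non-trivial relation
\[
\sum_{w\in\cB^*}a_wI(w)=0,\qquad a_w\in QM_{\ast}\ \text{almost all zero}.
\]
Choose one for which the largest word $m$ with $a_m\neq 0$ is as small as possible. After cancelling common factors, we may assume that the $a_w$ have greatest common divisor $1$.

By \eqref{eqn:diff}, differentiation yields a second relation
\[
\sum_{w\in\cB^*}a'_wI(w)=0,\qquad a'_w:=D(a_w)-\sum_{f\in\cB}a_{f|w}\,f,
\]
in which again no word larger than $m$ occurs. The relation with coefficients $a_ma'_w-a'_ma_w$ involves only words smaller than $m$, so it is trivial: $a_ma'_w=a'_ma_w$ for all $w$. Since the $a_w$ have no common factor, $a_m$ divides $a'_m$. With $\lambda=a'_m/a_m\in QM_{\ast}$ we get $a'_w=\lambda a_w$, that is,
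\begin{equation}\label{eqn:system}
D(a_w)=\lambda a_w+\sum_{f\in\cB}a_{f|w}\,f\qquad\text{for all }w\in\cB^*.
\end{equation}
Note that the sum vanishes whenever $w$ has the same length as $m$.

Not all $a_w$ are divisible by $\Delta$, so there is a largest word $v$ with $\Delta\nmid a_v$. Equation \eqref{eqn:system} gives $D(a_m)=\lambda a_m$ and $D(a_v)\equiv\lambda a_v\pmod{\Delta}$. Hence $\lambda=0$, by Lemma \ref{lem:key}.

Finally, $m\neq\emptyset$ because $I(\emptyset)=1$, so we can write $m=g|u$ with $g\in\cB$. For every $f\in\cB$, the word $f|u$ has the same length as $m$. Thus \eqref{eqn:system} gives $D(a_{f|u})=0$, and $a_{f|u}$ is a constant. Taking $w=u$ in \eqref{eqn:system}, we find
\[
D(a_u)=\sum_{f\in\cB}a_{f|u}\,f\in V.
\]
The sum is non-zero, since $\cB$ is a basis and $a_{g|u}=a_m\neq 0$. This contradicts Proposition \ref{prop:dec}.\qed

\begin{rmk}
A decomposition as in Proposition \ref{prop:dec} does not by itself imply independence. The function $t=-1/\log q$ satisfies $D(t)=t^2$, so that $\bC[t]=(\bC\oplus\bC t)\oplus D(\bC[t])$. Nevertheless $t\cdot I(1;\tau)-1=0$. For this relation one has $\lambda=t\neq 0$, which is the behavior that Lemma \ref{lem:key} excludes for $QM_{\ast}$.
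\end{rmk}

\section{The shuffle algebra of iterated integrals}\label{sec:4}

\subsection{The structure of \texorpdfstring{$\cI^{QM}$}{the algebra}}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{thm:main}
The map $\varphi^{QM}:QM_{\ast}\otimes_{\bC}\bC\langle V\rangle\to\cI^{QM}$, $a\otimes w\mapsto a\,I(w)$, is an isomorphism of $QM_{\ast}$-algebras.
\end{thm}

\begin{proof}
The map is an algebra homomorphism by \eqref{eqn:shuffle}. It is injective by Theorem \ref{thm:linind}, as $\cB^*$ is a basis of $\bC\langle V\rangle$.

Let $S$ be its image. We claim that every element of $S$ has a primitive in $S$. It is enough to treat $a\,I(w)$ with $a\in QM_{\ast}$ and $w\in\cB^*$, and we use induction on the length of $w$. By Proposition \ref{prop:dec}, we can write $a=g+D(h)$ with $g\in V$ and $h\in QM_{\ast}$. Then the usual integration by parts gives
\[
a\,I(w)=D\bigl(h\,I(w)-I(g|w)\bigr)-h\,D(I(w)),
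\]
where $h\,I(w)-I(g|w)\in S$. The last term is zero if $w=\emptyset$. Otherwise it is a $QM_{\ast}$-multiple of $I(u)$ for a shorter word $u\in\cB^*$, and the induction hypothesis applies. This proves the claim.

Since $\bC\subset S$, all primitives of elements of $S$ lie in $S$. As $S$ is also a $QM_{\ast}$-module, \eqref{eqn:diff} and induction on $n$ show that $I(f_1,\ldots,f_n;\tau)\in S$ for arbitrary $f_1,\ldots,f_n\in QM_{\ast}$. Therefore $S=\cI^{QM}$.
\end{proof}

\subsection{Modular integrands and polynomial generators}

Theorems 4.5 and 4.9 of \cite{Matthes} follow in the same way as there. Let $\cI^M$ be the $M_{\ast}$-span of the iterated integrals all of whose integrands lie in $M_{\ast}$. Choose a totally ordered basis of $V$ of the form $\cB=\cB_M\cup\{E_2\}$, where $\cB_M$ is a basis of $M_{\ast}$. We denote by $\Lyn(\cB^*)$ the set of Lyndon words, that is, of non-empty words which precede each of their non-empty proper suffixes in the dictionary order.

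\begin{cor}
The map $\varphi^{QM}$ restricts to an isomorphism of $M_{\ast}$-algebras $M_{\ast}\otimes_{\bC}\bC\langle M_{\ast}\rangle\cong\cI^M$. Furthermore, $w\mapsto I(w)$ induces isomorphisms from the polynomial algebras on Lyndon words,
\[
QM_{\ast}[\Lyn(\cB^*)]\cong\cI^{QM},\qquad M_{\ast}[\Lyn(\cB_M^*)]\cong\cI^M.
\]
\end{cor}

\begin{proof}
The restriction is injective by Theorem \ref{thm:main}, and its image is $\cI^M$ by definition. The remaining assertions follow from Radford's theorem \cite{Radford}: over a field of characteristic zero, the shuffle algebra on a vector space with a totally ordered basis is the polynomial algebra on the Lyndon words in that basis.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Brown:MMV}
F.~Brown.
\newblock Multiple modular values and the relative completion of the fundamental group of $\mathcal M_{1,1}$.
\newblock arXiv:1407.5167.

\bibitem{Brown:Equiv}
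F.~Brown.
\newblock A class of non-holomorphic modular forms II: equivariant iterated Eisenstein integrals.
\newblock arXiv:1708.03354.

\bibitem{CMZ}
D.~Chen, M.~M\"oller, and D.~Zagier.
\newblock Quasimodularity and large genus limits of Siegel--Veech constants.
\newblock {\em J. Amer. Math. Soc.}, 31(4):1059--1163, 2018. arXiv:1606.04065.

\bibitem{DDMS}
M.~Deneufch\^atel, G.~H.~E. Duchamp, V.~Hoang Ngoc Minh, and A.~I. Solomon.
\newblock Independence of hyperlogarithms over function fields via algebraic combinatorics.
\newblock In {\em Algebraic informatics}, volume 6742 of {\em Lecture Notes in Comput. Sci.}, pages 127--139. Springer, Heidelberg, 2011.

\bibitem{DGMS}
G.~H.~E. Duchamp, N.~P. Gargava, V.~Hoang Ngoc Minh, and P.~Simonnet.
\newblock A localized version of the basic triangle theorem.
\newblock arXiv:1908.03327.

\bibitem{Mahler}
K.~Mahler.
\newblock On algebraic differential equations satisfied by automorphic functions.
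\newblock {\em J. Austral. Math. Soc.}, 10:445--450, 1969.

\bibitem{Man}
Y.~I. Manin.
\newblock Iterated integrals of modular forms and noncommutative modular symbols.
\newblock In {\em Algebraic geometry and number theory}, volume 253 of {\em Progr. Math.}, pages 565--597. Birkh\"auser, Boston, 2006.

\bibitem{Matthes}
N.~Matthes.
\newblock On the algebraic structure of iterated integrals of quasimodular forms.
\newblock {\em Algebra Number Theory}, 11(9):2113--2130, 2017. arXiv:1708.04561.

\bibitem{Matthes:mero}
N.~Matthes.
\newblock Iterated primitives of meromorphic quasimodular forms for $\SL_2(\bZ)$.
\newblock arXiv:2101.11491.

\bibitem{Nes}
Y.~V. Nesterenko.
\newblock Modular functions and transcendence questions.
\newblock {\em Sb. Math.}, 187(9):1319--1348, 1996.

\bibitem{Pel}
F.~Pellarin.
\newblock La structure diff\'erentielle de l'anneau des formes quasi-modulaires pour $\SL_2(\bZ)$.
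\newblock {\em J. Th\'eor. Nombres Bordeaux}, 18(1):241--264, 2006.

\bibitem{Radford}
D.~E. Radford.
\newblock A natural ring basis for the shuffle algebra and an application to group schemes.
\newblock {\em J. Algebra}, 58(2):432--454, 1979.

\bibitem{123}
D.~Zagier.
\newblock Elliptic modular forms and their applications.
\newblock In {\em The 1-2-3 of modular forms}, Universitext, pages 1--103. Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
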